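\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Full}{\mathscr R}

\title[Random geodesics and relative hyperbolicity]{A short proof that bounded cohomology characterizes relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Mineyev--Yaman and Franceschini, the relative hyperbolicity of a pair $(\Gamma,\Gamma')$ is detected by the surjectivity of the comparison maps
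$$ H_b^k(\Gamma,\Gamma';V)\to H^k(\Gamma,\Gamma';V), \qquad k\ge 2. $$
We give a short and elementary proof of both implications. Surjectivity is obtained by assigning independent random lengths to the edges of the coned-off Cayley graph, and does not rely on Mineyev's bicombing. The converse comes from a single explicit cocycle, and holds without assuming that the pair is finitely presented.
\end{abstract}

\maketitle

\section{Introduction}

Mineyev showed in \cite{Min1} that every cohomology class of degree at least two of a hyperbolic group, with coefficients in a bounded module, has a bounded representative. In \cite{Min2} he showed that no other finitely presented group has this property. Mineyev and Yaman \cite{MY} extended the first result to relatively hyperbolic pairs and obtained a partial converse. Franceschini \cite{Fra} gave a second proof of their result, and established the converse for finitely presented pairs whose ambient group is finitely generated. Related characterizations are given in \cite{Li}, \cite{Mil} and \cite{MPSV}.

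The purpose of this paper is to give a simpler proof of Franceschini's theorem, in the following form (the terminology is recalled in Sections \ref{sec:prelim} and \ref{sec:graph}).

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group, and let $\Gamma'$ be a finite non-empty family of subgroups of $\Gamma$.
\begin{enumerate}
\item[(a)] Suppose that $(\Gamma,\Gamma')$ is relatively hyperbolic. Then, for all $k\ge2$ and all bounded $\Gamma$--modules $V$, the comparison map
$$ H_b^k(\Gamma,\Gamma';V)\to H^k(\Gamma,\Gamma';V) $$
is onto.
\item[(b)] Suppose that this map is onto for $k=2$ and all bounded $\Gamma$--modules $V$. Then $(\Gamma,\Gamma')$ is relatively hyperbolic.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Fra}, except that in (b) we do not require the pair to be finitely presented. (In (a), finite generation is part of the definition of relative hyperbolicity used in \cite{Fra}.) Torsion is allowed, and $V$ need not be complete.

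The proofs of (a) known to us rest on Mineyev's recursive construction of a homological bicombing with bounded area. In \cite{MY} that construction is adapted to a complex built for the purpose. In \cite{Fra} it enters through the bicombing of Groves and Manning \cite{GM}, which combines it with their theory of preferred paths. The higher degrees are then handled by cutting cycles along approximating trees, and by keeping separate track of what happens in the horoballs.

We keep Mineyev's general scheme, in which a bicombing is extended to a chain map one degree at a time, but we start from a different bicombing. Give each edge of the coned-off Cayley graph an independent random length in $[1,2]$, and take shortest paths. These are unique, so two of them that start together and meet again coincide up to the meeting point. Two such paths that run side by side have a definite chance of meeting along each stretch of a fixed length. Hence the sides of a triangle cancel, except for a number of edges with an exponential tail. All the moments of this number are then bounded. In higher degrees it is therefore enough to have a \emph{quadratic} filling inequality for \emph{integral} cycles, which is obtained by coning along geodesics. We take expected values only at the very end.

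The random metric just described is that of first passage percolation, which was studied on hyperbolic graphs by Benjamini and Tessera \cite{BT} and by Basu and Mj \cite{BM}. In particular, Basu and Mj prove that random geodesic rays with the same direction coalesce in hyperbolic graphs of bounded valence. This is the closest precedent for Section \ref{sec:random}, where we prove directly the quantitative statement that we need, for graphs which may be locally infinite. Triangles whose sides cancel away from the center also appear in the canonical representatives of Rips and Sela \cite{RS}. We are not aware of an earlier use of first passage percolation in bounded cohomology.

Part (b) is proved in \cite{Fra} by building a simply connected complex from a finite relative presentation, deriving a linear homological isoperimetric inequality, and quoting criteria for hyperbolicity and fineness from \cite{GM} and \cite{MP}. We apply the hypothesis instead to one cocycle, the cup product $d\alpha\cup d\beta$, where $\alpha$ and $\beta$ range over Lipschitz functions. Fineness and hyperbolicity follow from two choices of $(\alpha,\beta)$.

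The arguments quote only the Morse lemma and the comparison lemma for projective resolutions. In addition, the equivalence of the usual definitions of relative hyperbolicity serves to match our statement with that of \cite{Fra} (Remark \ref{definitions}).

Sections \ref{sec:prelim} and \ref{sec:graph} contain the definitions. Random geodesics are studied in Section \ref{sec:random}, and fillings in Section \ref{sec:filling}. Part (a) is proved in Section \ref{sec:a}. Part (b) is proved in Section \ref{sec:b}, which is independent of the three sections before it.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{MY} and \cite{Fra}. Chains are finitely supported, and $\|\cdot\|$ denotes their $\ell^1$--norm. A $\Gamma$--module is a real vector space with a linear $\Gamma$--action, and a $\Gamma$--map is a linear equivariant map. A \textbf{bounded $\Gamma$--module} is a normed $\Gamma$--module on which $\Gamma$ acts by operators of uniformly bounded norm.

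A \textbf{group-pair} $(\Gamma,\Gamma')$ consists of a group $\Gamma$ and a finite non-empty family $\Gamma'=\{\Gamma_i\}_{i\in I}$ of subgroups, possibly with repetitions. Put
$$ I\Gamma:=\Gamma\times I,\qquad \Gamma/\Gamma':=\bigsqcup_{i\in I}\Gamma/\Gamma_i, $$
and for $x=(g,i)\in I\Gamma$ write $\bar x:=g\Gamma_i\in\Gamma/\Gamma_i$. Let $\St_k$ be the vector space with basis $(I\Gamma)^{k+1}$, with the diagonal $\Gamma$--action and the usual boundary operator. The tuples $(x_0,\dots,x_k)$ with $\bar x_0=\dots=\bar x_k$ span a subcomplex $\St'_*$, and we put $\St^\rel_*:=\St_*/\St'_*$.

\begin{dfn}
Let $V$ be a bounded $\Gamma$--module. A \textbf{relative $k$--cochain} is a $\Gamma$--map $\St_k^\rel\to V$. It is \textbf{bounded} if it is bounded on the set of tuples. The cohomology of the complex of relative cochains is $H^*(\Gamma,\Gamma';V)$, and that of the subcomplex of bounded ones is $H_b^*(\Gamma,\Gamma';V)$. The inclusion induces the \textbf{comparison map}.
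\end{dfn}

The homologies of $\St_*$ and $\St'_*$ are concentrated in degree $0$, where they equal $\R$ and $\R(\Gamma/\Gamma')$ respectively. Let $\Delta$ be the kernel of the augmentation $\R(\Gamma/\Gamma')\to\R$. Since $\St_0^\rel=0$, the long exact sequence in homology shows that
\begin{equation}\label{resolution}
\cdots\to\St_2^\rel\to\St_1^\rel\to\Delta\to0
\end{equation}
is exact, where $(x,y)\in\St_1^\rel$ is sent to $\bar y-\bar x$. As $\Gamma$ acts freely on $I\Gamma$, this is a free resolution of $\Delta$.

We will use the \emph{comparison lemma} \cite[Lemma I.7.4]{Bro}: given a complex of projective $\Gamma$--modules over $M$ and a resolution of $N$, every $\Gamma$--map $M\to N$ lifts to a chain $\Gamma$--map, and the lift is unique up to $\Gamma$--homotopy.

\section{Hyperbolic group-pairs and the coned-off graph}\label{sec:graph}

From now on $\Gamma$ has a finite symmetric generating set $S\not\ni1$, with word metric $d_S$. The \textbf{coned-off Cayley graph} $G$ is the simplicial graph with vertex set $G^{(0)}=\Gamma\sqcup\Gamma/\Gamma'$ in which each $g\in\Gamma$ is joined to $gs$, for $s\in S$, and to the \emph{cone vertex} $g\Gamma_i$, for $i\in I$. Edges have length $1$, and $d$ is the resulting metric. The graph $G$ is connected and countable, it has finitely many $\Gamma$--orbits of edges, and every edge has an endpoint in $\Gamma$. We fix $i_0\in I$ and define an equivariant retraction
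$$ r\colon G^{(0)}\to\Gamma/\Gamma',\qquad r(g):=g\Gamma_{i_0},\quad r(g\Gamma_i):=g\Gamma_i. $$

Paths are edge-paths, $|p|$ is the length of $p$, and $[u,v]$ is a geodesic from $u$ to $v$. An \emph{arc} is a path without repeated vertices, and a \emph{circuit} is an embedded closed path. The graph is \textbf{fine} if each edge lies on finitely many circuits of any given length. It is \textbf{$\delta$--hyperbolic} if each side of a geodesic triangle lies in the $\delta$--neighborhood of the union of the other two.

\begin{dfn}\label{relhyp}
The pair $(\Gamma,\Gamma')$ is \textbf{relatively hyperbolic} if $G$ is fine and $\delta$--hyperbolic for some $\delta$.
\end{dfn}

\begin{rem}\label{definitions}
This is Bowditch's definition \cite{Bow}, in the form used in \cite{GM}. It is independent of $S$, and it holds if and only if the $\Gamma_i$ are finitely generated and the cusped graph of the pair is hyperbolic: see \cite[Theorem 3.25]{GM}, \cite[Section 5]{Hru} and \cite[Proposition 2.29]{Osin}. The same equivalence is used in \cite{Fra}, where (a) is proved with cusped graphs and (b) with fine graphs. We will work with Definition \ref{relhyp} only.
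\end{rem}

Let $E_n(u,v)$ be the set of edges that lie on some arc of length at most $n$ from $u$ to $v$. The following facts are standard (compare \cite[Section 2]{Bow}).

\begin{lem}\label{fine}
Suppose that $G$ is fine.
\begin{enumerate}
\item For every $n$ there is $M(n)$ such that $|E_n(u,v)|\le M(n)$ for all vertices $u,v$.
\item A finite set of at least two vertices has finite stabilizer in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $d(u,v)\le n$. Fix a geodesic $[u,v]$, and let $e\in E_n(u,v)$ be an edge which is not on it. Follow an arc of length at most $n$ from $u$ to $v$ in both directions from $e$, until it first meets $[u,v]$. Closing up along $[u,v]$ gives a circuit of length at most $2n$ which contains $e$ and an edge of $[u,v]$. The number of such circuits is bounded in terms of $n$, because $G$ is fine and has finitely many orbits of edges.

(2) By (1), two distinct vertices of the set are joined by finitely many geodesics. So a finite index subgroup of the stabilizer fixes one of these pointwise. This subgroup fixes a vertex in $\Gamma$, hence it is trivial.
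\end{proof}

Let $\Full\supseteq G$ be the simplicial complex in which every finite non-empty subset of $G^{(0)}$ spans a simplex. It is contractible. We denote by $C_*(\Full)$ its complex of real \emph{oriented} chains. Thus $\langle v_0,\dots,v_k\rangle$ is alternating in its entries, and has norm $1$ if they are distinct. We identify a path in $G$ with the sum of its oriented edges, so that reversing a path changes its sign. A subcomplex of $\Full$ is \textbf{cocompact} if it is a finite union of $\Gamma$--orbits of simplices.

\section{Random geodesics on the coned-off graph}\label{sec:random}

In this section and the next two, $G$ is fine and $\delta$--hyperbolic.

Assign to the unoriented edges $e$ of $G$ independent random weights $\omega(e)$, uniformly distributed in $[1,2]$. The action $(\gamma\omega)(\gamma e):=\omega(e)$ of $\Gamma$ preserves the law of $\omega$. The weight $\omega(p)$ of a path is the sum of the weights of its edges.

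To minimize the weight of a path from $a$ to $b$ we need only consider arcs of length at most $2d(a,b)$. There are finitely many of these by Lemma \ref{fine}, and almost surely their weights are distinct. We discard once and for all an invariant null set of weights. Then any two vertices $a,b$ are joined by a unique \textbf{lightest path} $p(a,b)=p^\omega(a,b)$, and the following properties hold:
\begin{enumerate}
\item[(P1)] subpaths and reverses of lightest paths are lightest paths;
\item[(P2)] $|p(a,b)|\le2d(a,b)$;
\item[(P3)] $p^{\gamma\omega}(\gamma a,\gamma b)=\gamma p^\omega(a,b)$;
\item[(P4)] the map $\omega\mapsto p^\omega(a,b)$ is measurable and takes finitely many values.
\end{enumerate}

The next lemma uses a familiar device of first passage percolation: a light segment with heavy surroundings attracts the lightest paths that pass nearby.

\begin{lem}\label{corridor}
Let $D\ge1$ be an integer, and put $L:=100D$ and $\varepsilon:=4^{-M(3L)}$. For every geodesic $s=[u,v]$ of length $L$ there is an event $\mathscr E_s$ such that:
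\begin{enumerate}
\item $\Prob(\mathscr E_s)\ge\varepsilon$, and $\mathscr E_s$ depends only on the weights of the edges in the ball of radius $3L$ about $u$;
\item on $\mathscr E_s$, every lightest path that passes within distance $D$ of both $u$ and $v$ contains more than half of the edges of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathscr E_s$ be the event that the edges of $s$ weigh at most $5/4$ and all other edges of $E_{3L}(u,v)$ weigh at least $7/4$. Then (1) is clear.

Let $p$ be as in (2), let $u'$ and $v'$ be vertices of $p$ closest to $u$ and $v$, and put $p':=p(u',v')$. Then $L-2D\le|p'|\le2(L+2D)$. The geodesics $[u,u']$ and $[v',v]$ are disjoint, and they meet $p$ only at $u'$ and $v'$ respectively. Together with $p'$ they form an arc from $u$ to $v$ of length at most $2L+6D\le3L$. So all edges of $p'$ belong to $E_{3L}(u,v)$.

Suppose that $p'$ contains $N$ edges of $s$. Comparing $p'$ with the concatenation of $[u',u]$, $s$ and $[v,v']$, we get on $\mathscr E_s$
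$$ \tfrac74(L-2D)-\tfrac34N\ \le\ \omega(p')\ \le\ \tfrac54L+4D. $$
Hence $N\ge\frac23L-10D>\frac12L$.
\end{proof}

\begin{prop}\label{moments}
For every $t\ge1$,
$$ \sup_{a,b,c\in G^{(0)}}\E\,\big\|p(a,b)+p(b,c)+p(c,a)\big\|^t<\infty. $$
\end{prop}

\begin{proof}
Choose a geodesic triangle with vertices $a,b,c$, a vertex $m$ within $\delta+1$ of its three sides, and geodesics $[m,a]$, $[m,b]$, $[m,c]$. These choices do not depend on $\omega$. By hyperbolicity, $[m,a]$ lies in the $(2\delta+1)$--neighborhood of each of $[a,b]$ and $[a,c]$. By (P1) and (P2), lightest paths are quasi-geodesics with universal constants. So, by the Morse lemma \cite[Theorem III.H.1.7]{BH}, they are at uniformly bounded Hausdorff distance from the geodesics with the same endpoints. Hence there is an integer $D=D(\delta)\ge1$ such that, for every $\omega$, the geodesic $[m,a]$ lies in the $D$--neighborhood of each of $p(a,b)$ and $p(a,c)$, and likewise for $[m,b]$ and $[m,c]$. Let $L$ and $\varepsilon$ be as in Lemma \ref{corridor}.

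Let $a'$ be a common vertex of $p(a,b)$ and $p(a,c)$ closest to $m$, and define $b'$ and $c'$ in the same way. We claim that
\begin{equation}\label{tail}
\Prob\big(d(m,a')>7Ln\big)\le(1-\varepsilon)^n\qquad\forall n\in\N.
\end{equation}
Since $a$ is a common vertex, we may assume $d(m,a)>7Ln$. For $0\le j<n$, let $s_j$ be the part of $[m,a]$ between distances $7Lj$ and $7Lj+L$ from $m$. The events $\mathscr E_{s_j}$ depend on disjoint sets of edges, so they are independent. If one of them occurs, then $p(a,b)$ and $p(a,c)$ both contain more than half of the edges of $s_j$. Hence they share an edge of $s_j$, and $d(m,a')\le7Ln$. This proves \eqref{tail}. The same bound holds for $b'$ and $c'$.

By (P1) we have $p(a,b)=p(a,a')+p(a',b')+p(b',b)$ as chains, in whichever order $a'$ and $b'$ occur along $p(a,b)$. Adding the analogous identities for the other two sides gives
$$ p(a,b)+p(b,c)+p(c,a)=p(a',b')+p(b',c')+p(c',a'). $$
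By (P2) the right-hand side has norm at most $4\big(d(m,a')+d(m,b')+d(m,c')\big)$, and we conclude by \eqref{tail}.
\end{proof}

\begin{rem}
The case $t=1$ shows that $\E\,p(a,b)$ is an equivariant homological bicombing with bounded area in the sense of \cite{Min1}, with real coefficients. The higher moments will take care of the higher degrees.
\end{rem}

\section{Filling inequalities on $\Full$}\label{sec:filling}

All chains in this section have \emph{integer} coefficients. A \emph{filling} of a cycle $z$ is a chain of $\Full$ with boundary $z$. A set of chains is \textbf{tame} if their norms are bounded and they are all supported in one cocompact subcomplex.

\subsection{Cycles of bounded norm}

The following finiteness argument is of the kind used in \cite{MP} and \cite{FM}.

\begin{lem}\label{local}
Let $k\ge1$, and let $Z$ be a tame set of $k$--cycles. Then the elements of $Z$ admit fillings which form a tame set.
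\end{lem}

\begin{proof}
It is enough to write each $z\in Z$ as a sum of boundedly many cycles taken from a fixed finite union of $\Gamma$--orbits of cycles. Indeed, we can then fill one cycle in each orbit, translate and add. Suppose that the elements of $Z$ have norm at most $N$ and are supported in the cocompact complex $K$.

Let $k=1$. For a representative $e$ of each orbit of oriented edges of $K$, choose a path $p_e$ in $G$ with the same endpoints. After subtracting from $z$ at most $N$ translates of the cycles $e-p_e$, we are left with a cycle of bounded norm in $G$. This is a sum of boundedly many circuits of bounded length. By fineness, such circuits fall into finitely many orbits.

Let $k\ge2$. Call two $k$--simplices of $K$ adjacent if they share a $(k-1)$--face. A $(k-1)$--simplex has finite stabilizer by Lemma \ref{fine}, so it is a face of finitely many simplices in each orbit. The adjacency graph is therefore locally finite, and it has finitely many orbits of vertices. Hence the chains of norm at most $N$ whose support is connected in this graph fall into finitely many orbits. Now $z$ is the sum of its restrictions to the components of its support in the adjacency graph. There are at most $N$ of these, and they are cycles because distinct components share no $(k-1)$--face.
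\end{proof}

\subsection{A quadratic filling inequality}

Next we cone along geodesics, as is customary for combable groups \cite[Chapter 10]{ECH}, and use Lemma \ref{local} to push the cone into a cocompact subcomplex.

\begin{prop}\label{quadratic}
For every $k\ge1$ and every cocompact complex $K$ there are a cocompact complex $K'$ and a constant $C$ such that every $k$--cycle $z$ in $K$ has a filling $F(z)$ in $K'$ with
$$ \|F(z)\|\le C\|z\|^2. $$
\end{prop}

\begin{proof}
Let $\kappa\in\N$ bound the $d$--diameters of the simplices of $K$, and put $\kappa':=2\delta+3\kappa+1$. Let $\Full'$ be the complex of all simplices of dimension at most $k+1$ and $d$--diameter at most $\kappa'$.

We first fill $z$ in $\Full'$. By treating components separately, we may assume that the union of the simplices of $z$ is connected. Then all vertices of $z$ are within $T:=\kappa\|z\|$ of one of them, say $o$. For each vertex $v$ of $z$ choose a geodesic $[o,v]$, and let $\pi_t(v)$ be its vertex at distance $\min\{t,d(o,v)\}$ from $o$. Thus $\pi_0$ is constant and $\pi_T$ is the identity. If $d(v,w)\le\kappa$, then $\pi_t(v)$ is within $\delta+\kappa$ of a point of $[o,w]$. Comparing distances from $o$, that point is within $\delta+2\kappa$ of $\pi_t(w)$. So $d(\pi_t(v),\pi_{t'}(w))\le\kappa'$ whenever $|t-t'|\le1$.

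Order the vertices of $z$, and for $v_0<\dots<v_l$ consider the usual prism
$$ P_t\langle v_0,\dots,v_l\rangle:=\sum_{j=0}^l(-1)^j\langle\pi_tv_0,\dots,\pi_tv_j,\pi_{t+1}v_j,\dots,\pi_{t+1}v_l\rangle, $$
which satisfies $\partial P_t+P_t\partial=(\pi_{t+1})_*-(\pi_t)_*$. Then $\mu:=\sum_{t=0}^{T-1}P_tz$ is a filling of $z$ in $\Full'$, and $\|\mu\|\le(k+1)\kappa\|z\|^2$.

We now define, independently of $z$, a chain map $\rho$ from the chains of $\Full'$ to those of $\Full$, such that in each dimension the images of the simplices form a tame set. It need not be equivariant. Let $\rho$ be the identity on vertices and on the simplices that belong to $K$. Send every other edge to a geodesic of $G$ with the same endpoints. If $\rho$ is defined in dimensions less than $l\ge2$, then the cycles $\rho(\partial\tau)$, where $\tau$ ranges over the $l$--simplices of $\Full'$ not in $K$, form a tame set. We let $\rho(\tau)$ be the fillings given by Lemma \ref{local}.

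Since $\partial\rho(\mu)=\rho(z)=z$, we can take $F(z):=\rho(\mu)$.
\end{proof}

\section{Proof of part $(a)$ of Theorem \ref{main}}\label{sec:a}

We will construct $\Gamma$--maps $\psi_k\colon\St_k^\rel\to C_k(\Full)$, for $k\ge1$, such that:
\begin{enumerate}
\item[(A)] $\partial\psi_1(x,y)=\bar y-\bar x$, and $\partial\psi_k=\psi_{k-1}\partial$ for $k\ge2$;
\item[(B)] the image of $\psi_k$ is supported in a cocompact complex $K_k$;
\item[(C)] for $k\ge2$, the norm $\|\psi_k(\sigma)\|$ is bounded independently of the tuple $\sigma$.
\end{enumerate}

Let us first see why this suffices. The argument is the usual one \cite{Min1,MY,Fra}. For $k\ge1$, Lemma \ref{fine} shows that $C_k(\Full)$ is a direct sum of modules induced from real representations of finite subgroups, so it is projective. The retraction $r$ maps $\partial C_1(\Full)$ to $\Delta$. By the comparison lemma, this map lifts to a chain $\Gamma$--map $\varphi_k\colon C_k(\Full)\to\St_k^\rel$, $k\ge1$. By (A), the self-map $\varphi_*\psi_*$ of the resolution \eqref{resolution} lifts the identity of $\Delta$, so it is $\Gamma$--homotopic to the identity.

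Hence every relative cocycle $f$ of degree $k\ge2$ is cohomologous to $f\varphi_k\psi_k$. Since $V$ is a bounded module, the $\Gamma$--map $f\varphi_k$ is bounded on each orbit of simplices, and so on the set of $k$--simplices of $K_k$. By (B) and (C), the cocycle $f\varphi_k\psi_k$ is bounded.

We obtain $\psi_k$ as an average. We construct by induction linear maps $\psi_k^\omega\colon\St_k\to C_k(\Full)$ which vanish on $\St_k'$, satisfy (A) and (B) with $K_k$ independent of $\omega$, and have the following properties:
\begin{enumerate}
\item $\psi_k^{\gamma\omega}(\gamma\sigma)=\gamma\psi_k^\omega(\sigma)$ for all $\gamma\in\Gamma$;
\item for each tuple $\sigma$, the map $\omega\mapsto\psi_k^\omega(\sigma)$ is measurable and takes finitely many values, all of which are integral chains;
\item $\sup\big\{\E\,\|\psi_k^\omega(\partial\sigma)\|^t:\sigma\in(I\Gamma)^{k+2}\big\}<\infty$ for every $t\ge1$.
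\end{enumerate}

Put $\psi_1^\omega(x,y):=p^\omega(\bar x,\bar y)$ and $K_1:=G$. Then (1), (2) and (3) follow from (P3), (P4) and Proposition \ref{moments}.

Suppose that $\psi_k^\omega$ is defined. Apply Proposition \ref{quadratic} to $K_k$, obtaining a complex $K_{k+1}$, a constant $C$ and a fixed choice of fillings $z\mapsto F(z)$. Note that $F(0)=0$. Every tuple $\sigma\in(I\Gamma)^{k+2}$ can be written uniquely as $\gamma\sigma_0$, where the first entry of $\sigma_0$ lies in $\{1\}\times I$. Put
$$ \psi_{k+1}^\omega(\sigma):=\gamma\,F\big(\psi_k^{\gamma^{-1}\omega}(\partial\sigma_0)\big). $$
This makes sense, because the argument of $F$ is an integral cycle in $K_k$ by (A), (B) and (2). By (1) we have $\partial\psi_{k+1}^\omega(\sigma)=\psi_k^\omega(\partial\sigma)$, which is (A). Properties (B), (1), (2) and the vanishing on $\St'_{k+1}$ are immediate from the formula. Moreover,
$$ \|\psi_{k+1}^\omega(\sigma)\|\le C\,\|\psi_k^\omega(\partial\sigma)\|^2. $$
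So (3) in degree $k$, with exponent $2t$, gives
\begin{equation}\label{momentbound}
\sup_\sigma\E\,\|\psi_{k+1}^\omega(\sigma)\|^t<\infty\qquad\forall t\ge1.
\end{equation}
The boundary of a tuple in $(I\Gamma)^{k+3}$ has $k+3$ terms, so \eqref{momentbound} implies (3) in degree $k+1$. This completes the induction.

Finally, put
$$ \psi_k(\sigma):=\E\,\psi_k^\omega(\sigma). $$
By (2) this is a finite convex combination of chains, so it belongs to $C_k(\Full)$. The map $\psi_k$ is equivariant by (1) and the invariance of the law of $\omega$. It vanishes on $\St_k'$ and satisfies (A) and (B) by linearity, while (C) follows from \eqref{momentbound} with $t=1$. This proves Theorem \ref{main} (a). \qed

\section{Proof of part $(b)$ of Theorem \ref{main}}\label{sec:b}

We no longer assume that $G$ is fine or hyperbolic. We use a cocycle to measure the area enclosed by a loop, in the spirit of Gersten \cite{Ger}. Testing loops against forms $\alpha\,d\beta$ with Lipschitz $\alpha$ and $\beta$ is an idea from the theory of metric currents \cite{AK}, which was applied to hyperbolicity by Wenger \cite{Wen}.

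Let $\mathscr F$ be the set of pairs $(\alpha,\beta)$, where $\alpha\colon\Gamma\to\R$ is $1$--Lipschitz for $d_S$ and $\beta\colon G^{(0)}\to\R$ is $1$--Lipschitz for $d$. The group $\Gamma$ acts on $\mathscr F$ by translation, hence isometrically on the Banach space $V:=\ell^\infty(\mathscr F)$. For $x=(g,i)\in I\Gamma$ write $\alpha(x):=\alpha(g)$, and put
$$ f(x_0,x_1,x_2)(\alpha,\beta):=\big(\alpha(x_1)-\alpha(x_0)\big)\big(\beta(\bar x_2)-\beta(\bar x_1)\big). $$
For a fixed triple this is a bounded function of $(\alpha,\beta)$. So $f$ is a $\Gamma$--map $\St_2\to V$, and it vanishes on $\St'_2$. It is a cocycle, because its $(\alpha,\beta)$--coordinate equals $\theta_{\alpha,\beta}\circ\partial$, where
$$ \theta_{\alpha,\beta}(x,y):=\alpha(x)\big(\beta(\bar y)-\beta(\bar x)\big). $$
By the hypothesis of (b) we can write
\begin{equation}\label{hypothesis}
f=f_b+\xi\circ\partial,
\end{equation}
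where $f_b$ is a bounded relative cocycle and $\xi$ is a relative $1$--cochain. This is our only use of the hypothesis.

Let $\ell=(v_0,\dots,v_n=v_0)$ be a closed path in $G$, with indices read modulo $n$. Put $g_j:=v_j$ if $v_j\in\Gamma$, and $g_j:=v_{j+1}$ otherwise, so that $g_j\in\Gamma$ in both cases. Define
$$ A_\ell(\alpha,\beta):=\sum_{j=0}^{n-1}\alpha(g_j)\big(\beta(v_{j+1})-\beta(v_j)\big). $$
As in \cite{Min2}, we get a linear inequality by evaluating $f_b$ on a cone.

\begin{lem}\label{area}
There is $\Lambda\ge1$ such that $|A_\ell(\alpha,\beta)|\le\Lambda|\ell|$ for every closed path $\ell$ and every $(\alpha,\beta)\in\mathscr F$.
\end{lem}

\begin{proof}
We lift the edge from $v_j$ to $v_{j+1}$ to the pair
$$ (x_j,y_j):=\begin{cases}
\big((g,i_0),(h,i_0)\big)&\text{if it goes from $g\in\Gamma$ to $h\in\Gamma$,}\\
\big((g,i_0),(g,i)\big)&\text{if it goes from $g$ to $g\Gamma_i$,}\\
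\big((g,i),(g,i_0)\big)&\text{if it goes from $g\Gamma_i$ to $g$.}
\end{cases} $$
Such pairs fall into finitely many orbits, so $\xi$ is bounded on them. Since $\bar x_j=r(v_j)$ and $\bar y_j=r(v_{j+1})$, both $\xi$ and $\theta_{\alpha,\beta}$ vanish on $(y_j,x_{j+1})$. The cycle
$$ z:=\sum_j\big((x_j,y_j)+(y_j,x_{j+1})\big)\in\St_1 $$
bounds its cone $\mu\in\St_2$, obtained by inserting $x_0$ in front of each pair, and $\|\mu\|\le2n$. By \eqref{hypothesis},
$$ |A_\ell(\alpha,\beta\circ r)|=|\theta_{\alpha,\beta}(z)|\le\|f(\mu)\|_V\le\|f_b(\mu)\|_V+\|\xi(z)\|_V\le\Lambda_0n, $$
where $\Lambda_0$ depends only on $f_b$ and $\xi$.

Now put $\eta:=\beta-\beta\circ r$. Summation by parts gives
$$ A_\ell(\alpha,\eta)=\sum_j\eta(v_j)\big(\alpha(g_{j-1})-\alpha(g_j)\big). $$
If $v_j$ is a cone vertex, then $\eta(v_j)=0$. Otherwise $|\eta(v_j)|\le1$ and $d_S(g_{j-1},g_j)\le1$. So $|A_\ell(\alpha,\eta)|\le n$, and we can take $\Lambda:=\Lambda_0+1$.
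\end{proof}

\begin{prop}\label{isfine}
The graph $G$ is fine.
\end{prop}

\begin{proof}
Let $\ell$ be a circuit of length $n$, and let $g,v,h$ be consecutive vertices of $\ell$, where $v$ is a cone vertex. Take $\alpha:=d_S(g,\cdot)$, and let $\beta$ be the characteristic function of $v$. Since $\ell$ visits $v$ only once, $A_\ell(\alpha,\beta)=-d_S(g,h)$. Hence $d_S(g,h)\le\Lambda n$.

It follows that the set of vertices of $\ell$ which belong to $\Gamma$ has $d_S$--diameter at most $\Lambda n^2$. Every other vertex of $\ell$ is a coset of an element of this set. So only finitely many circuits of length $n$ pass through a given element of $\Gamma$, and every edge contains such an element.
\end{proof}

For hyperbolicity we cut the corners of a thick triangle, as in the classical proof that a linear isoperimetric inequality implies hyperbolicity \cite[Theorem III.H.2.9]{BH}.

\begin{prop}\label{ishyp}
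The graph $G$ is hyperbolic.
\end{prop}

\begin{proof}
Fix $N$, and consider the geodesic triangles of perimeter at most $N$ whose corners are vertices. Let $R$ be the least integer such that, in all of them, each vertex of a side is within $R$ of the union of the other two sides. It is enough to bound $R$ independently of $N$, and we may assume $R\ge1$. Choose such a triangle, with corners $a,b,c$, and a vertex $m\in[a,b]$ at distance exactly $R$ from $Q:=[a,c]\cup[c,b]$. Say that a path is \emph{far} if all its vertices are at distance at least $R$ from $m$. In particular, $Q$ is far.

If $d(a,m)<2R$, put $u:=u':=a$. Otherwise let $u\in[a,m]$ be at distance $2R$ from $m$, and let $u'$ be a vertex of $Q$ within $R$ of $u$. Define $v\in[m,b]$ and $v'\in Q$ in the same way. The geodesics $[u,u']$ and $[v,v']$ are far. Also, $u'$ and $v'$ are within $3R$ of $m$, so $d(u',v')\le6R$.

We claim that $u'$ and $v'$ are joined by a far path of length at most $24R$. If they both lie on $[a,c]$, or both on $[c,b]$, we follow that side. Otherwise, the subsegments $[u',c]$ and $[c,v']$ of $Q$ form with $[u',v']$ a triangle. Its perimeter is at most $N$, because the rest of the original triangle joins $u'$ to $v'$. If $d(u',c)\le8R$, we follow $Q$ through $c$, for a length of at most $8R+14R$. If not, let $w\in[u',c]$ be at distance $8R$ from $u'$. Then $w$ is at distance at least $2R$ from $[u',v']$, so it is within $R$ of a vertex $w'\in[c,v']$. The geodesic $[w,w']$ is far because $d(m,w)\ge5R$, and $d(w',v')\le R+8R+6R$. So we can go from $u'$ to $w$ along $Q$, cross to $w'$, and continue along $Q$ to $v'$. This proves the claim.

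We have thus completed the subsegment $[u,v]$ of $[a,b]$, by means of a far path, to a closed path $\ell$ of length at most $4R+2R+24R=30R$. Take
$$ \alpha:=\max\{0,R-d(m,\cdot)\},\qquad\beta:=d(a,\cdot). $$
Since $d\le d_S$ on $\Gamma$, we have $(\alpha,\beta)\in\mathscr F$. The far path contributes nothing to $A_\ell(\alpha,\beta)$. Along $[u,v]$, the function $\beta$ increases by $1$ on each edge. This segment has at least $R$ edges on each side of $m$, and the $j$--th edge from $m$ contributes at least $\max\{0,R-j\}$. By Lemma \ref{area},
$$ R(R-1)=2\sum_{j=1}^R(R-j)\le A_\ell(\alpha,\beta)\le30\Lambda R. $$
Therefore $R\le30\Lambda+1$.
\end{proof}

Propositions \ref{isfine} and \ref{ishyp} prove Theorem \ref{main} (b). \qed

\begin{thebibliography}{MPSV}

\bibitem[AK]{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem[BM]{BM} R.~Basu and M.~Mj, \emph{First passage percolation on hyperbolic groups}, Adv. Math. \textbf{408} (2022), 108599.

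\bibitem[BT]{BT} I.~Benjamini and R.~Tessera, \emph{First passage percolation on a hyperbolic graph admits bi-infinite geodesics}, arXiv:1606.02449.

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BH]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro]{Bro} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[E+]{ECH} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[FM]{FM} J.~W. Fleming and E.~Mart\'inez-Pedroza, \emph{Finiteness of homological filling functions}, arXiv:1609.04874.

\bibitem[Fra]{Fra} F.~Franceschini, \emph{A characterization of relatively hyperbolic groups via bounded cohomology}, Groups Geom. Dyn. \textbf{12} (2018), 919--960; arXiv:1505.04465.

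\bibitem[Ger]{Ger} S.~M. Gersten, \emph{Cohomological lower bounds for isoperimetric functions on groups}, Topology \textbf{37} (1998), 1031--1072.

\bibitem[GM]{GM} D.~Groves and J.~F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem[Hru]{Hru} G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem[Li]{Li} K.~Li, \emph{Bounded cohomology of classifying spaces for families of subgroups}, arXiv:2105.05223.

\bibitem[MP]{MP} E.~Mart\'inez-Pedroza, \emph{A note on fine graphs and homological isoperimetric inequalities}, arXiv:1501.01259.

\bibitem[Mil]{Mil} F.~Milizia, \emph{$\ell^\infty$-cohomology: amenability, relative hyperbolicity, isoperimetric inequalities and undecidability}, arXiv:2107.09089.

\bibitem[MPSV]{MPSV} F.~Milizia, N.~Petrosyan, A.~Sisto and V.~Vankov, \emph{Cohomological characterisation of hyperbolicity}, arXiv:2409.18871.

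\bibitem[Min1]{Min1} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem[Min2]{Min2} I.~Mineyev, \emph{Bounded cohomology characterizes hyperbolic groups}, Q. J. Math. \textbf{53} (2002), 59--73.

\bibitem[MY]{MY} I.~Mineyev and A.~Yaman, \emph{Relative hyperbolicity and bounded cohomology}, preprint.

\bibitem[Osi]{Osin} D.~V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

\bibitem[RS]{RS} E.~Rips and Z.~Sela, \emph{Canonical representatives and equations in hyperbolic groups}, Invent. Math. \textbf{120} (1995), 489--512.

\bibitem[Wen]{Wen} S.~Wenger, \emph{Gromov hyperbolic spaces and the sharp isoperimetric constant}, Invent. Math. \textbf{171} (2008), 227--255.

\end{thebibliography}

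\end{document}
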